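\documentclass{svmult}

\usepackage{amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title*{Irreducible Regular Algebraic Semigroups are Proper Images
of Bundles of Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Irreducible Regular Algebraic Semigroups}

\institute{}

\maketitle

\abstract{Let $S$ be an irreducible regular algebraic semigroup over an
algebraically closed field; we assume neither that $S$ is affine, nor that
it has a neutral element or a zero. We prove that $S$ is a proper birational
image of a bundle of algebraic monoids equipped with a Rees product, and
that $S$ is affine over its smallest ideal. This extends the structure
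theorems of Rees and Chevalley, and gives a complete classification of
the normal such semigroups in terms of monoids, principal bundles and
contractions. If $S$ has a zero, then it is linear; if it is also smooth,
then it is a monoid.
\keywords{algebraic semigroup, regular semigroup, Rees construction,
Chevalley's theorem.\\
MSC classes: 20M32, 20M17, 14L30.}}

\section{Introduction}
\label{sec:intro}

By Chevalley's theorem, a connected algebraic group is affine over an
abelian variety. The same holds for irreducible algebraic {\em monoids}
(see \cite{Rit,BrRi,Br}), and this reduces their study largely to the linear
theory of Putcha and Renner \cite{Put,Ren}. Without a neutral element,
structure theorems are available for {\em simple} algebraic semigroups and
for {\em complete} irreducible ones, in the form of Rees decompositions
\cite{Br}. For an arbitrary algebraic semigroup $S$, Brion and Renner
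\cite{BrRe} proved that every element has a power in a subgroup. This says
nothing on the underlying variety, since any variety carries a constant
law. To obtain geometric information, one turns to the semigroups that are
{\em regular}, that is, satisfy $s \in sSs$ for all $s \in S$. These include
the groups, the simple semigroups, the reductive monoids, and the matrices of
bounded rank.

In this article we determine the structure of all irreducible regular
algebraic semigroups. Theorem \ref{thm:main} presents any such semigroup as
a proper birational image of a bundle of monoids, and shows that it is affine
over its smallest ideal. Theorem \ref{thm:class} turns this into a
classification of the normal ones, taking the normal regular monoids as
building blocks. Among the consequences, a zero forces linearity
(Corollary \ref{cor:lin}), and the smooth examples with zero in
characteristic $0$ are exactly the multiplicative semigroups of
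finite-dimensional semisimple algebras (Corollary \ref{cor:smooth}).

The closest earlier work is the thesis of O'Hara \cite{OH}, on {\em linear}
irreducible regular semigroups {\em with zero}. It proves Renner's conjecture
that the varieties denoted below by $X$ and $Y$ are then projective, and it
constructs such semigroups by invariant theory from prescribed maximal
$\mathscr{L}$-, $\mathscr{R}$- and $\mathscr{H}$-classes. The special case
stated as Corollary \ref{cor:zero} therefore overlaps with \cite{OH}. The
idea of covering an abstract regular semigroup $S = SeS$ by a Rees matrix
semigroup over $eSe$ is due to McAlister \cite{McA}. Our main point is that
a suitable geometric form of this cover is {\em proper}. The proof is
modelled on Langton's semistable reduction \cite{Lan}, with regularity
providing the destabilizing one-parameter subgroups.

\section{The Main Results}
\label{sec:result}

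We work over an algebraically closed field $k$ of any characteristic.
Varieties are reduced, separated and of finite type; curves are irreducible.
A {\em contraction} is a proper morphism $\varphi$ with
$\varphi_* \cO = \cO$. It is surjective with connected fibers, and any
morphism of varieties that is constant on these fibers factors through
$\varphi$. We shall use the following known facts.

\smallskip

(a) The unit group $G$ of an algebraic monoid $M$ is an algebraic group,
open in $M$, and a product lies in $G$ only if all its factors do
\cite[Sec.~2.2]{Br}.

\smallskip

(b) If $M$ is irreducible, then every idempotent $f \in M$ lies in the
closure of a torus of $G$, and this closure is an affine toric variety
\cite[Secs.~2.3, 3.2]{Br2}. Choosing a linear form that supports the face
corresponding to $f$, we obtain a homomorphism of algebraic monoids
$\lambda : (\bA^1,\times) \to M$ with $\lambda(0) = f$. Note that
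$\lambda(c) f = f \lambda(c) = f$ for all $c$.

\smallskip

(c) An algebraic semigroup $S$ has a smallest ideal, its {\em kernel}
$\ker(S)$, which is closed \cite[Sec.~2.3]{Br}. The idempotents of $\ker(S)$
are the minimal idempotents of $S$. If $\varepsilon$ is one of them, then
$\varepsilon S \varepsilon$ is an algebraic group and the multiplication
gives an isomorphism of varieties
$I(S) \times \varepsilon S \varepsilon \times \Lambda(S) \cong \ker(S)$,
where
\[
I(S) := \{ x \;|\; x \varepsilon = x,\ \varepsilon x = \varepsilon \},
\qquad
\Lambda(S) := \{ y \;|\; \varepsilon y = y,\ y \varepsilon = \varepsilon \}.
\]
The map $\rho : s \mapsto s (\varepsilon s \varepsilon)^{-1} s$ retracts $S$
onto $\ker(S)$. In the above coordinates,
\[
\rho(s) = (\xi(s), \varepsilon s \varepsilon, \eta(s)), \qquad
\xi(s) := s \varepsilon (\varepsilon s \varepsilon)^{-1}, \qquad
\eta(s) := (\varepsilon s \varepsilon)^{-1} \varepsilon s .
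\]
In particular, $\rho(s)$ determines $s \varepsilon$ and $\varepsilon s$.
The varieties $I(S)$ and $\Lambda(S)$ parametrize the minimal right and left
ideals, and the retractions $\xi$, $\eta$ identify those obtained from
different choices of $\varepsilon$. A surjective homomorphism maps the set of
minimal idempotents onto the set of minimal idempotents, and it commutes
with $\rho$, $\xi$, $\eta$.

\smallskip

We now introduce the bundles of the title. A {\em Rees datum} consists of an
irreducible algebraic monoid $M$ with unit group $G$, a right principal
$G$-bundle $P \to X$ and a left principal $G$-bundle $Q \to Y$ over
irreducible varieties, and a morphism
\[
Q \times P \longrightarrow M, \quad (v,u) \longmapsto \langle v,u \rangle .
\]
We require that $\langle gv,uh \rangle = g \langle v,u \rangle h$ for
$g,h \in G$, that every $u$ admit some $v$ with $\langle v,u \rangle \in G$,
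and that every $v$ admit some such $u$. The associated
{\em Rees semigroup} is
\[
R := P \times^G M \times^G Q, \qquad
[u,m,v]\,[u',m',v'] := [u, m \langle v,u' \rangle m', v'],
\]
where $[ug,m,hv] = [u,gmh,v]$. Let $p : R \to X \times Y$ be the projection,
and $R^\circ \subseteq R$ the dense open subset on which $m \in G$. For fixed
$v$, the condition $\langle v,u \rangle \in G$ defines an open subset
$X_v \subseteq X$ over which $P$ is trivial; define $Y_u \subseteq Y$
likewise. These subsets cover $X$ and $Y$. The morphism
\[
\beta_{v,u} : R \longrightarrow M, \quad
[u',m,v'] \longmapsto \langle v,u' \rangle\, m\, \langle v',u \rangle
\]
yields a trivialization
\begin{equation}\label{eq:triv}
(p,\beta_{v,u}) : p^{-1}(X_v \times Y_u)
\stackrel{\sim}{\longrightarrow} X_v \times Y_u \times M .
\end{equation}
Thus $R$ is an irreducible algebraic semigroup. It is regular if $M$ is: given
$r = [u,m,v]$, choose $u',v',m'$ with
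$\langle v,u' \rangle = \langle v',u \rangle = 1$ and $mm'm = m$; then
$r\,[u',m',v']\,r = r$. If $\langle v_0,u_0 \rangle = 1$, then
$\tilde e := [u_0,1,v_0]$ is idempotent, $R = R \tilde e R$, and
$m \mapsto [u_0,m,v_0]$ identifies $M$ with $\tilde e R \tilde e$. Under this
identification,
\begin{equation}\label{eq:beta}
\beta_{v,u}(r) = [u_0,1,v] \; r \; [u,1,v_0].
\end{equation}

We say that a surjective homomorphism $\pi : R \to S$ is a
{\em local isomorphism} if it restricts to an isomorphism
$iRi \to \pi(i) S \pi(i)$ for every idempotent $i \in R$. This holds whenever
all the $\beta_{v,u}$ factor through $\pi$. Indeed, $iRi$ lies in a fiber of
$p$, and on that fiber $\pi$ then has a left inverse by (\ref{eq:triv}).

\begin{theorem}\label{thm:main}
Let $S$ be an irreducible regular algebraic semigroup.
\begin{enumerate}
\item[{\rm (i)}] There is an idempotent $e$ with $S = SeS$. For any such $e$,
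the regular monoid $M := eSe$ and the subsets
\[
P := \{ u \in Se \;|\; e \in Su \}, \qquad
Q := \{ v \in eS \;|\; e \in vS \}
\]
form a Rees datum, with $\langle v,u \rangle := vu$. The homomorphism
\[
\pi : R \longrightarrow S, \quad [u,m,v] \longmapsto umv
\]
is proper and surjective. It is a local isomorphism, and it maps $R^\circ$
isomorphically onto an open subset of $S$.
\item[{\rm (ii)}] For every minimal idempotent $\varepsilon$, the retraction
$\rho : S \to \ker(S)$ is an affine morphism. Hence $S$ is affine over
$I(S) \times A \times \Lambda(S)$, where $A$ is the largest abelian variety
quotient of $\varepsilon S \varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
\smartqed
If $ss's = s$, then $ss'$ is idempotent and $s \in sS = ss'S$. In particular,
every $sS$ is closed and irreducible, and an ideal that contains all the
idempotents equals $S$.

For an idempotent $f$, let $U_f$ be the set of those $s \in S$ such that $fsf$
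is a unit of $fSf$. This is an open neighborhood of $f$, and $f \in SsS$ for
all $s \in U_f$. Choose an idempotent $e$ such that the irreducible ideal
$\overline{SeS}$ has maximal dimension. Given $f$, take $s \in U_e \cap U_f$.
The ideal $S(ss')S$ contains both $e$ and $f$, and has the same closure as
$SeS$ by maximality. So $\overline{SeS}$ contains all the idempotents, and
$SeS$ is dense. It therefore meets every $U_f$, and contains every $f$. This
shows that $S = SeS$.

Now let $e$ be any idempotent with $S = SeS$. The monoid $M = eSe$ is
irreducible and regular; let $G$ be its unit group. If $v \in eS$ and
$u \in Se$ satisfy $vu \in G$, then $v \in Q$ and $u \in P$. So $P$ is the
union of the open subsets $P_v := \{ u \in Se \;|\; vu \in G \}$ of $Se$, where
$v \in Q$. The map $u \mapsto (u (vu)^{-1}, vu)$ identifies $P_v$ with
$X_v \times G$, where $X_v := \{ u \in Se \;|\; vu = e \}$. The $X_v$ glue to
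the base $X$ of a principal bundle $P \to X$. Moreover, $X$ is separated,
since the relation $u' \in uG$ is given on $P_v \times P$ by the closed
condition $u' = u (vu)^{-1} v u'$. The same applies to $Q$. We thus have a
Rees datum, and $\pi$ is a homomorphism. It is dominant, as $P$ and $Q$ are
dense in $Se$ and $eS$.

To prove that $\pi$ is proper, put $O := k[[t]]$ and $F := k((t))$. For a
variety $Z$, we view $Z(O)$ as a subset of $Z(F)$, and write $z(0) \in Z$ for
the special value of $z \in Z(O)$. The words ``after an extension'' mean that
$F$ is replaced with a finite extension, and $O$ with its integral closure
(again a power series ring over $k$).

\begin{lemma}\label{lem:red}
Let $u \in (Se)(O) \cap P(F)$. After an extension, there exists $g \in G(F)$
such that $ug \in P(O)$.
\end{lemma}

\begin{proof}
\smartqed
If $u(0) \in P$, then $u \in P(O)$ as $P$ is open in $Se$. Otherwise we shall
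find, after an extension, some $u' \in uG(F) \cap (Se)(O)$ such that
\begin{equation}\label{eq:grow}
u(0) S \subsetneq u'(0) S .
\end{equation}
These subsets being closed and irreducible, such a step can be repeated at most
$\dim(S)$ times, and the lemma will follow.

Choose $a \in S$ with $u(0)\, a\, u(0) = u(0)$. We may replace $a$ with $ea$.
Then $f := a\, u(0)$ is an idempotent of $M$ such that $u(0) f = u(0)$, and
$f \neq e$ since $u(0) \notin P$. We may further replace $a$ with $fa$, so that
$au$ is a point of $(fM)(O)$ with special value $f$. The orbit $fG$ is dense,
hence open, in the closed subvariety $fM$. Therefore $au \in (fG)(O)$. The
orbit map $G \to fG$ is faithfully flat, so that $au = fh$ with $h \in G(O)$,
after an extension. As $f h(0) = f$, we have
$u(0) h(0)^{-1} = u(0) f h(0)^{-1} = u(0)$. Replacing $u$ with $uh^{-1}$, we
thus keep the value $u(0)$ and achieve
\[
au = f .
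\]

Take $\lambda : \bA^1 \to M$ as in (b), with $\lambda(0) = f$. The monoid
$\bA^1$ acts on $Se$ by right multiplication via $\lambda$, and its fixed
locus $Sf$ contains $u(0)$. But $Sf$ does not meet $P$, since $e \notin Sf$.
By a general property of such actions, proved below as Lemma
\ref{lem:cone}(ii), there exists after an extension an integer $n > 0$ such
that
\[
u' := u\, \lambda(t^{-n}) \in (Se)(O) \quad \text{and} \quad u'(0) \notin Sf .
\]
We have $u'f = uf$ and $au' = f \lambda(t^{-n}) = f$. The first equality gives
$u(0) = u'(0) f$, whence $u(0)S \subseteq u'(0)S$. Suppose that this inclusion
is an equality. Since $u(0) a$ acts as a left identity on $u(0)S$, which
contains $u'(0)$, we get
\[
u'(0) = u(0)\, a\, u'(0) = u(0) f \in Sf,
\]
a contradiction. This proves (\ref{eq:grow}).
\qed
\end{proof}

Consider now $r = [u,g,v] \in R^\circ(F)$ such that $s := ugv$ lies in $S(O)$.
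We claim that $r \in R(O)$ after an extension. Since the $Y_{u_1}$ cover $Y$,
there is $u_1 \in P(k)$ with $v u_1 \in G(F)$. Then $s u_1 = u\,(g v u_1)$
belongs to $(Se)(O) \cap uG(F)$. By Lemma \ref{lem:red}, we may change the
representative $(u,g,v)$ of $r$ so that $u \in P(O)$. By symmetry, we may also
assume that $v \in Q(O)$. Choose $v_2 \in Q(k)$ and $u_2 \in P(k)$ such that
$v_2\, u(0)$ and $v(0)\, u_2$ are in $G$. Then $v_2 u$ and $v u_2$ are in
$G(O)$, and
\[
g = (v_2 u)^{-1} (v_2\, s\, u_2) (v u_2)^{-1} \in M(O).
\]
This proves the claim.

By Nagata's theorem, $R$ is dense and open in a variety $\overline{R}$ which is
proper over $S$. Any point $z \in \overline{R}$ lies on a curve that meets
$R^\circ$, and hence is the special value of some
$r \in \overline{R}(O) \cap R^\circ(F)$. The claim and the separatedness of
$\overline{R}$ give $z \in R$. So $\pi$ is proper. Being dominant, it is
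surjective.

We have $\beta_{v,u}(r) = v\, \pi(r)\, u$, so $\pi$ is a local isomorphism.
The same formula shows that $R^\circ = \pi^{-1}(J)$, where $J$ is the union of
the open subsets $J_{v,u} := \{ s \in S \;|\; vsu \in G \}$, for $v \in Q$ and
$u \in P$. On $J_{v,u}$, the morphism $s \mapsto [su, (vsu)^{-1}, vs]$ is a
left inverse of the surjection $\pi$. Thus $R^\circ \cong J$, and (i) is
proved.

For (ii), we need a property of arbitrary Rees semigroups. We state it in a form
that will also serve for the classification.

\begin{lemma}\label{lem:env}
Let $R$ be any Rees semigroup, $\varepsilon$ a minimal idempotent of $R$, and
$\varphi : I(R) \to I$, $\psi : \Lambda(R) \to \Lambda$ proper morphisms. Set
\begin{equation}\label{eq:theta}
K := I \times \varepsilon R \varepsilon \times \Lambda, \qquad
\theta := (\varphi \times \id \times \psi) \circ \rho : R \longrightarrow K .
\end{equation}
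Choose finitely many $v_i \in Q$ and $u_j \in P$ such that the $X_{v_i}$ cover
$X$ and the $Y_{u_j}$ cover $Y$, and let
$\beta := (\beta_{v_i,u_j})_{i,j} : R \to M^N$. Then
$(\theta,\beta) : R \to K \times M^N$ is proper, and its image $W$ is affine
over $K$.
\end{lemma}

\begin{proof}
\smartqed
By (\ref{eq:triv}), the morphism $(p,\beta) : R \to X \times Y \times M^N$ is
a graph over each $X_{v_i} \times Y_{u_j}$, and hence a closed immersion. Since
$\rho(r) \in rRr$, we have $p \circ \rho = p$. So
$(\rho,\beta) : R \to \ker(R) \times M^N$ is a closed immersion too, and
$(\theta,\beta)$ is proper.

View $M$ as $\tilde e R \tilde e$, and pick a minimal idempotent
$\varepsilon_1$ of $M$. Chevalley's theorem yields a homomorphism $\alpha$ from
the connected group
$\varepsilon_1 M \varepsilon_1 = \varepsilon_1 R \varepsilon_1$ to an abelian
variety $A_1$, such that $\alpha$ is an affine morphism. Define
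$\gamma : R \to A_1$ by $\gamma(r) := \alpha(\varepsilon_1 r \varepsilon_1)$.
By a theorem of Weil \cite[Chap.~II, \S 1]{La}, a morphism from a product of
two irreducible varieties to an abelian variety is a sum of morphisms from the
factors. Applied to $(r,r') \mapsto \gamma(rr')$, this gives
\[
\gamma(rr') = \gamma(r \varepsilon_1) + \gamma(\varepsilon_1 r')
- \gamma(\varepsilon_1) = \gamma(r) + \gamma(r').
\]
So $\gamma$ is a homomorphism, and in particular
$\gamma(r) = \gamma(\varepsilon r \varepsilon)$. By (\ref{eq:beta}), there are
constants $c_{ij} \in A_1$ such that $W$ is a closed subset of
\[
W' := \{ (x,h,y,(m_{ij})) \in K \times M^N \;|\;
\gamma(m_{ij}) = \gamma(h) + c_{ij} \ \text{for all } i,j \}.
\]
Take $\lambda$ as in (b) with $\lambda(0) = \varepsilon_1$. Lemma
\ref{lem:cone}(i), applied to the action $c \cdot m := \lambda(c) m \lambda(c)$,
shows that the map $M \to \varepsilon_1 M \varepsilon_1$,
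$m \mapsto \varepsilon_1 m \varepsilon_1$ is affine. Hence $\gamma\vert_M$ is
affine. By base change, $W'$ is affine over $K$, and so is $W$.
\qed
\end{proof}

We return to $\pi : R \to S$. Lift the given minimal idempotent of $S$ to a
minimal idempotent of $R$, and apply Lemma \ref{lem:env} to the restrictions
$I(R) \to I(S)$ and $\Lambda(R) \to \Lambda(S)$ of $\pi$, which are proper
by (i). As $\pi$ is a local isomorphism, $K$ is identified with $\ker(S)$, and
$\theta$ with $\rho \circ \pi$. Thus $(\theta,\beta) = \Psi \circ \pi$, where
\[
\Psi : S \longrightarrow W, \quad s \longmapsto (\rho(s), (v_i s u_j)_{i,j}).
\]
Since $\pi$ is surjective and $\Psi \circ \pi$ is proper, $\Psi$ is proper.
It remains to see that $\rho$ contracts no complete curve: then $\Psi$ is
finite, and $S$ is affine over $K$.

Let $C \subseteq S$ be a complete curve contracted by $\rho$. Then
$C \varepsilon$ and $\varepsilon C$ are points. By the rigidity lemma
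\cite[Chap.~II, \S 4]{Mum}, applied to the multiplications $C \times S \to S$
and $S \times C \to S$, the sets $Cs$ and $sC$ are points for all $s \in S$.
Let $c,d \in C$, and write $c = cxc$ and $d = dyd$. Then $c = c(xc) = d(xc)$,
and hence
\[
c = dy(dxc) = (dy)c = (dy)d = d .
\]
So $C$ is a point, a contradiction. The last assertion of (ii) follows by
applying Chevalley's theorem to $\varepsilon S \varepsilon$.
\qed
\end{proof}

The first part of the next lemma is contained in a theorem of Drinfeld on
attractors \cite{Dr}; for varieties there is a short direct argument.

\begin{lemma}\label{lem:cone}
Let the monoid $(\bA^1,\times)$ act on a variety $Z$, with fixed locus
$Z^0 = 0 \cdot Z$.
\begin{enumerate}
\item[{\rm (i)}] The retraction $q : Z \to Z^0$, $z \mapsto 0 \cdot z$ is
affine.
\item[{\rm (ii)}] Let $z \in Z(O)$ satisfy $z(0) \in Z^0$ and
$z \notin Z^0(F)$. After an extension, there exists $n > 0$ such that
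$z' := t^{-n} \cdot z$ lies in $Z(O)$ and $z'(0) \notin Z^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\smartqed
(i) Let $V \subseteq Z$ be open and affine, $B := V \cap Z^0$, and
$Z_B := q^{-1}(B)$. We show that $Z_B$ is affine. For $h \in \cO(V)$, the
function $h(c \cdot z)$ is regular near $\{0\} \times Z_B$ in
$\bA^1 \times Z_B$, so its Taylor coefficients in $c$ belong to $\cO(Z_B)$. If
they agree at $z$ and $z'$ for all $h$, then $c \cdot z = c \cdot z'$ for some
$c \neq 0$, and $z = z'$. Thus regular functions separate the points of $Z_B$.
Finitely many suffice by noetherianity, so $Z_B$ is quasi-affine by Zariski's
main theorem.

The action defines a nonnegative grading of $\cO(Z_B)$, whose part of degree
$0$ is $q^* \cO(B)$. Hence $Z_B$ is open in $\Spec(\mathcal{A})$ for some
finitely generated graded subalgebra $\mathcal{A}$ containing $q^* \cO(B)$. Its
complement $D$ is closed and stable under $\bG_m$, so that
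$0 \cdot D \subseteq D$. But $0 \cdot \Spec(\mathcal{A}) = B \subseteq Z_B$.
Therefore $D$ is empty.

(ii) Choose $B$ containing $z(0)$, so that $z \in Z_B(O)$. Let
$h_1,\ldots,h_l$ be homogeneous generators of $\cO(Z_B)$ over $q^*\cO(B)$, of
degrees $d_i > 0$. Their common zero set is $B$. So the valuations of the
$h_i(z)$ are positive and not all infinite. After extracting a root of $t$,
the number $n := \min_i \operatorname{val}(h_i(z))/d_i$ is an integer, and it
has the required properties.
\qed
\end{proof}

The kernel is closed in $S$, and affine algebraic semigroups are linear
\cite[Cor.~3.16]{Put}. So Theorem \ref{thm:main}(ii) has the following
consequence.

\begin{corollary}\label{cor:lin}
An irreducible regular algebraic semigroup is linear if and only if its kernel
is affine, and is quasi-projective if and only if its kernel is. In particular,
it is linear if it has a zero.
\end{corollary}

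We come to the classification. A {\em Rees triple} $(R,\varphi,\psi)$ consists
of a Rees datum in which $M$ is regular and $M$, $X$, $Y$ are normal, together
with two contractions
\[
\varphi : I(R) \longrightarrow I, \qquad
\psi : \Lambda(R) \longrightarrow \Lambda .
\]
Their sources are the bundles $I(R) = P \times^G I(M)$ and
$\Lambda(R) = \Lambda(M) \times^G Q$. We stress that $\varphi$ and $\psi$ are
not required to be compatible with the multiplication in any way. The triple is
{\em minimal} if the morphism $\theta$ of (\ref{eq:theta}) contracts no
complete curve contained in $R^\circ$. An isomorphism of triples consists of
isomorphisms of $M$, $P$, $Q$, $I$, $\Lambda$ that respect all the structures.

\begin{theorem}\label{thm:class}
{\rm (i)} Let $(R,\varphi,\psi)$ be a Rees triple. Up to isomorphism, there is a
unique homomorphism of algebraic semigroups $\pi : R \to S$ which is a
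contraction and a local isomorphism, and whose restrictions $I(R) \to I(S)$,
$\Lambda(R) \to \Lambda(S)$ are identified with $\varphi$, $\psi$. The
semigroup $S$ is normal, irreducible and regular, and
\[
S = \Spec_K (\theta_* \cO_R).
\]
The triple is minimal if and only if $\pi$ is injective on $R^\circ$.

{\rm (ii)} This construction is a bijection from the isomorphism classes of
minimal Rees triples to the isomorphism classes of normal irreducible regular
algebraic semigroups.
\end{theorem}

\begin{proof}
\smartqed
(i) Suppose that $\pi$ exists. Then $S$ is irreducible and regular, $\ker(S)$
is identified with $K$, and $\rho \circ \pi = \theta$. By Theorem
\ref{thm:main}(ii),
\[
S = \Spec_K(\rho_* \cO_S) = \Spec_K(\theta_* \cO_R),
\]
and the multiplication of $S$ is determined by that of $R$. This proves
uniqueness, and the formula for every choice of $\varepsilon$.

For existence, let $\pi : R \to S$ be the contraction in the Stein
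factorization of the proper morphism $(\theta,\beta) : R \to W$ of Lemma
\ref{lem:env}. Then $S$ is a normal irreducible variety. It is finite over $W$,
hence affine over $K$, and so $S = \Spec_K(\theta_* \cO_R)$. In particular,
$\pi$ does not depend on the $v_i$ and $u_j$; consequently, every $\beta_{v,u}$
factors through $\pi$. Also, a complete connected subvariety of $R$ is
contracted by $\pi$ if and only if it is contracted by $\theta$.

Let $C$ be a fiber of $\pi$. For $c \in C$, the point
$\theta(c \varepsilon) =
(\varphi(\xi(c)), \varepsilon c \varepsilon, \psi(\varepsilon))$
depends only on $\theta(c)$, and so is constant. Apply the rigidity lemma to
$(c,r) \mapsto \theta(cr)$, on each irreducible component of $C$. Since $C$ is
connected, it follows that $\theta$ contracts $Cr$ for all $r \in R$. Hence so
does $\pi$. Likewise, $\pi$ contracts every $rC$. Thus $(r,r') \mapsto \pi(rr')$
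is constant on the fibers of the contraction $\pi \times \pi$, and descends to a
morphism $S \times S \to S$. As $\pi$ is surjective, this makes $S$ a regular
algebraic semigroup. Moreover, $\pi$ is a local isomorphism, because the
$\beta_{v,u}$ factor through it.

The restriction $I(R) \to I(S)$ is surjective, since $\pi$ commutes with the
retractions $\xi$. On $I(R)$ we have
$\theta(x) = (\varphi(x),\varepsilon,\psi(\varepsilon))$. So $\varphi$ factors
as $I(R) \to I(S) \to I$, where the second map $\sigma$ is affine. It is also
proper, because $\varphi$ is. Furthermore,
$\cO_I \subseteq \sigma_* \cO_{I(S)} \subseteq \varphi_* \cO_{I(R)} = \cO_I$,
so $\sigma$ is an isomorphism. The same argument applies to $\psi$.

Finally, $R^\circ$ is the union of the $\beta_{v,u}^{-1}(G)$, and hence is the
preimage of an open subset of $S$. The fibers of $\pi$ being complete and
connected, $\pi$ is injective on $R^\circ$ exactly when the triple is minimal.
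In that case $\pi\vert_{R^\circ}$ is a finite contraction onto an open subset,
that is, an open immersion.

(ii) We construct the inverse map. Let $S$ be normal, irreducible and regular,
and take $e$ and $\pi : R \to S$ as in Theorem \ref{thm:main}. The varieties
$M$, $Se$, $eS$ are normal, being retracts of $S$; so $P$, $Q$, $X$, $Y$ are
normal too. The proper birational morphism $\pi$ is a contraction. So is its
restriction $\varphi : I(R) \to I(S)$. Indeed, let $V \subseteq I(S)$ be open
and $h \in \cO(\varphi^{-1}(V))$. Then $h \circ \xi$ descends to a function on
$\xi^{-1}(V) \subseteq S$, whose restriction to $V$ pulls back to $h$. Defining
$\psi$ similarly, we get a Rees triple. By (i), it is minimal and its associated
semigroup is $S$.

Up to isomorphism, this triple does not depend on $e$. For let $e'$ be another
idempotent with $S = Se'S$. Then $e \in (eS) e' (Se)$, so that $e'$ belongs to
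the open subset $J = \pi(R^\circ) = PQ$. Write $e' = uv$ with $u \in P$ and
$v \in Q$; the relation $uvuv = uv$ forces $vu = e$. The isomorphisms
\[
eSe \to e'Se', \ m \mapsto umv; \qquad
Se \to Se', \ z \mapsto zv; \qquad
eS \to e'S, \ z \mapsto uz
\]
identify the two Rees data, compatibly with the homomorphisms to $S$.

It remains to recover a minimal triple from its semigroup $S$. Let
$\tilde e = [u_0,1,v_0]$ be as above and $e := \pi(\tilde e)$. Then $S = SeS$,
and $\pi$ identifies $M$ with $eSe$. The elements of $eS$ and of $Se$ are the
$\pi[u_0,m',v]$ and the $\pi[u,m,v_0]$, and the product of two such elements
is $m' \langle v,u \rangle m \in M$. In view of (a), the two principal bundles
attached to $(S,e)$ consist of the $\pi[u,1,v_0]$ and of the $\pi[u_0,1,v]$.
Since $\pi\vert_{R^\circ}$ is an open immersion, they are identified with $P$
and $Q$, and the multiplication of $S$ induces the given pairing. Moreover,
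$[u,m,v] = [u,1,v_0]\,[u_0,m,v_0]\,[u_0,1,v]$, so $\pi$ is the homomorphism
of Theorem \ref{thm:main}. Its restrictions give back $\varphi$ and $\psi$.
\qed
\end{proof}

\begin{remark}\label{rem:normal}
The normality assumption costs only a finite birational homomorphism:
{\em the normalization $S'$ of an irreducible regular algebraic semigroup $S$
is a regular algebraic semigroup}. The multiplication lifts to $S'$, as it is
dominant. Likewise, the normalization $\nu : M' \to M$ of $M = eSe$ is a monoid
with unit group $G$. Given $x \in M'$, choose $y$ with $\nu(xyx) = \nu(x)$. The
powers of $xy$ lie in a single fiber of $\nu$, so one of them is an idempotent
$i$. The irreducible subsets $iM' \subseteq xM'$ have the same image under the
finite map $\nu$, and $iM'$ is closed. Hence they coincide, and
$x = ix \in xM'x$. So $M'$ is regular. Now pull back $P$ and $Q$ to the
normalizations of $X$ and $Y$. The pairing is dominant, and so it lifts to $M'$.
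The resulting regular Rees semigroup is the normalization of $R$. By Theorem
\ref{thm:main}, it maps to $S'$ by a proper birational homomorphism, and
therefore $S'$ is regular.
\end{remark}

\begin{remark}\label{rem:sharp}
Neither hypothesis of Theorem \ref{thm:main}(ii) can be omitted. Adjoining a
zero to an elliptic curve gives a regular semigroup with zero, which is
reducible and not affine. Next, equip $\bA^3$ with the associative law
\[
(a,b,c)(a',b',c') := (aa',ab',ca').
\]
The point $(0,1,1)$ is not a product. So its complement is a smooth
irreducible semigroup with zero, which is not affine. In this example, each
element is even determined by its left and right translations, as in a regular
semigroup.
\end{remark}

In the presence of a zero, the contractions disappear from the classification.
Let $M$ be an irreducible algebraic monoid with zero. By (b) and Lemma
\ref{lem:cone}(i), $M$ is affine, and hence is a closed submonoid of a matrix
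monoid. The determinant restricts to a character $\chi$ of $M$ whose zero set is
$M \setminus G$. Also, $M$ is regular if and only if it is {\em reductive}, that
is, $G$ is reductive \cite[Chap.~7]{Put}. Given a Rees datum over $M$, let $L_X$
be the line bundle on $X$ whose sections are the functions $h$ on $P$ with
$h(ug) = \chi(g) h(u)$, and define $L_Y$ similarly.

\begin{corollary}\label{cor:zero}
The assignment $R \mapsto \Spec \cO(R)$ yields a bijection between the
isomorphism classes of
\begin{enumerate}
\item[{\rm (i)}] Rees data in which $M$ is a normal reductive monoid with zero,
$X$ and $Y$ are normal projective varieties, and $L_X$, $L_Y$ are ample;
\item[{\rm (ii)}] normal irreducible regular algebraic semigroups with zero.
\end{enumerate}
\end{corollary}

\begin{proof}
\smartqed
If $S$ has a zero, then so does $M$. When $M$ has a zero, $\ker(R)$ consists of
the $[u,0,v]$, so that $I(R) = X$, $\Lambda(R) = Y$, and
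$\varepsilon R \varepsilon$ is trivial. Thus the semigroups with zero come from
the triples in which $M$ has a zero, $X$ and $Y$ are complete, and $\varphi$,
$\psi$ are constant. Here $K$ is a point, and minimality means that $R^\circ$
contains no complete curve. By Theorem \ref{thm:class}, we only have to compare
this condition with ampleness.

The section $\chi(\langle v, - \rangle)$ of $L_X$ is nonzero exactly on $X_v$,
so $L_X$ is globally generated. If it is not ample, then it has degree $0$ on
some complete curve $C \subseteq X$. Any $X_v$ that meets $C$ must contain it.
As $P$ is trivial over $X_v$, the curve $C$ lifts to $P$, and hence to
$R^\circ$. The same holds for $L_Y$. Conversely, suppose that both bundles are
ample, so that all the $X_v$ and $Y_u$ are affine. On a complete curve in
$R^\circ$, some $\beta_{v,u}$ takes a value in $G$; it is constant there, since
$M$ is affine. So the curve lies in the affine variety
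$\beta_{v,u}^{-1}(G) \cong X_v \times Y_u \times G$, which is impossible.
\qed
\end{proof}

\begin{remark}\label{rem:ex}
For the $n \times n$ matrices of rank at most $r$, the monoid $M$ consists of
all $r \times r$ matrices, $P$ and $Q$ consist of the $n \times r$ and
$r \times n$ matrices of rank $r$, and $X$, $Y$ are Grassmannians.

In general, no homogeneity is to be expected: {\em every normal reductive monoid
$M \neq \{0\}$ with zero occurs together with every pair of irreducible normal
projective varieties $X$, $Y$ of positive dimension}. Indeed, for large $n$
there are finite morphisms from $X$ and $Y$ to $\bP^n$ whose images lie in no
hyperplane. Let $P_0$ and $Q_0$ be the pull-backs of the $\bG_m$-bundle
$\bA^{n+1} \setminus \{0\}$. Extend their structure group to $G$ via some
$\lambda : \bA^1 \to M$ with $\lambda(0) = 0$. For $u \in P_0$ and $v \in Q_0$
with coordinates $u_i$ and $v_i$, put
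$\langle gv,uh \rangle := g\, \lambda(\sum_i v_i u_i)\, h$. This is a Rees
datum, and $L_X$, $L_Y$ are pull-backs of a positive power of $\cO(1)$.
\end{remark}

We conclude by showing that smoothness rules out all of this freedom. The result
may be viewed as a form of Wedderburn's theorem in which no addition is given.

\begin{corollary}\label{cor:smooth}
Every smooth irreducible regular algebraic semigroup $S$ with zero is a
reductive monoid. If $k$ has characteristic $0$, then $S$ is a product of full
matrix monoids.
\end{corollary}

\begin{proof}
\smartqed
Keep the notation of Theorem \ref{thm:main}. By Corollary \ref{cor:zero}, $G$
is reductive and $X$, $Y$ are projective. There exists $\lambda : \bA^1 \to M$
with central image and with $\lambda(0) = 0$: take the product of the Weyl
group conjugates of a one-parameter subgroup given by (b).

The retracts $Se$, $eS$, $M$ of $S$ are smooth, by the infinitesimal lifting
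criterion. The left and right multiplications by $e$ induce commuting
projectors $e_\ell$, $e_r$ of $T_0 S$, and the tangent spaces at $0$ of these
three retracts are the images of $e_r$, $e_\ell$, $e_\ell e_r$. Since
\[
\dim(S) = \dim(R) = \dim(Se) + \dim(eS) - \dim(M),
\]
the images of $e_\ell$ and $e_r$ span $T_0 S$. Hence
\begin{equation}\label{eq:tan}
T_0 S \cong T_0(Se) \times_{T_0 M} T_0(eS).
\end{equation}
The maps $Se \to M$, $u \mapsto eu$ and $eS \to M$, $v \mapsto ve$ have
surjective differentials at $0$. They commute with the right, resp.\ left,
multiplication by $\lambda(c)$, which contracts everything to $0$. So they are
smooth everywhere. In particular, $eP$ and $Qe$ are open in $M$, and
$Z := Se \times_M eS$ is smooth. By (\ref{eq:tan}), the morphism
\[
\delta : S \longrightarrow Z, \quad s \longmapsto (se,es)
\]
is \'etale at $0$, and its image contains a neighborhood of $(0,0)$.

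Suppose that the pairing takes some value outside $G$. This value lies in an
irreducible component $D$ of $\chi^{-1}(0)$, which is a Cartier divisor of $M$,
stable under $G \times G$. The condition $\langle v,u \rangle \in D$ defines a
nonempty divisor $\Delta$ of $X \times Y$. By the definition of a Rees datum,
$\Delta$ contains no fiber of either projection. As $X$ and $Y$ are complete,
it follows that $\Delta$ maps onto both of them. Since $e$ belongs to $Q$ and
to $P$, the open subsets $eP$ and $Qe$ therefore both meet $D$. But $D$ is
irreducible, so we can find $u \in P$ and $v \in Q$ with
\[
eu = ve \in D .
\]
Replacing $(u,v)$ with $(u \lambda(c), \lambda(c) v)$ for a general $c$, we may
assume that $(u,v) = \delta(s)$ for some $s \in S$. Write $s = u'mv'$, where
$u' \in P$, $m \in M$, $v' \in Q$. Since $se = u'm(v'e)$ lies in $P$, both $m$
and $v'e$ are units, by (a). Since $es \in Q$, so is $eu'$. Therefore
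$eu = ese = (eu')\,m\,(v'e) \in G$, a contradiction.

Thus the pairing takes its values in $G$. Then $X = X_v$ and $Y = Y_u$ are
affine as well as projective, and so they are points. Hence $R = M$ and
$S = eSe$. The last assertion now follows from Timashev's theorem that, in
characteristic $0$, a smooth reductive monoid with zero is a product of full
matrix monoids \cite[Sec.~27]{Tim}.
\qed
\end{proof}

\end{document}
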